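# The color-degree Turán theorem for rainbow cliques in the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow, Molla and Nagle proved, using the regularity lemma, that for $n\ge n_0(s)$ an edge-colored $n$-vertex graph with minimum color degree at least $(1-\frac1{s-1})n$ contains a rainbow $K_s$ unless it is a properly colored Turán graph. We show that the least such $n_0(s)$ has order $s^3/\log s$. In the same range we prove an asymptotically sharp structure theorem below the color-degree threshold.

## 1. Introduction

Let $G$ be an $n$-vertex graph with an arbitrary edge-coloring $c$. The *color degree* of a vertex is the number of colors on its edges, and $\delta^c(G)$ is the minimum color degree. A subgraph is *rainbow* if its edges have distinct colors. Logarithms are natural.

### Previous results

H. Li [10] proved that $\delta^c(G)>n/2$ forces a rainbow triangle, and B. Li, Ning, Xu and Zhang [11] settled the case of equality. The best previous result for larger cliques is due to Czygrinow, Molla and Nagle [4, Theorem 1.2]. They proved the following statement for each fixed $s$ and all sufficiently large $n$.

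> $(\ast)$ If $\delta^c(G)\ge(1-\frac1{s-1})n$ and $G$ has no rainbow $K_s$, then $s-1$ divides $n$ and $G$ is a properly colored balanced complete $(s-1)$-partite graph.

Their proof uses the regularity lemma and gives no explicit bound on $n$. They also prove an approximate stability result, with an error of $o(n^2)$ edges, for edge-minimal graphs slightly below the threshold [4, Lemma 5.1].

The dependence on $s$ was known for properly colored complete graphs, that is, when $\delta^c(G)=n-1$. Babai [2] showed that $K_n$ has a proper coloring in which every rainbow clique has $O((n\log n)^{1/3})$ vertices. Alon, Lefmann and Rödl [1] proved the matching lower bound.

### New results

**Theorem 1.** There are absolute constants $C_1,\varepsilon_1>0$ such that, for every $s\ge3$, statement $(\ast)$ holds for all $n\ge C_1s^3/\log s$ and fails for all $n$ with $s\le n\le\varepsilon_1s^3/\log s$.

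This follows from a stronger theorem, which also weakens the degree hypothesis.

**Theorem 2.** For every $\zeta>0$ there is $C\ge1$ with the following property. Let $n\ge2$, $m$ and $r$ be positive integers with
$$m\ge Cn^{2/3}(\log n)^{-1/3}.$$
Suppose that $\delta^c(G)\ge n-m$ and $G$ has no rainbow $K_{r+1}$. Then $t:=rm-n\ge0$. If moreover $t\le m/C$, then $V(G)$ has a partition into $r$ sets of size at most $m$, all of which become independent after deleting at most $(1+\zeta)t$ vertices in total.

The second assertion is new even for fixed $r$. In that case it covers color degrees a linear distance below $(1-1/r)n$.

The factor $1+\zeta$ cannot be lowered below $1$. Let $r\ge2$ and $1\le t\le m/2$. Take a complete $r$-partite graph with $|V_2|=m-t$ and all other parts of size $m$, and add a matching $x_1y_1,\dots,x_ty_t$ inside $V_1$. Use distinct colors, except that $c(ux_j)=c(uy_j)$ for all $u\in V_2$ and all $j$. Then $\delta^c=n-m$ and no $K_{r+1}$ is rainbow, but there are $t$ vertex-disjoint copies of $K_{r+1}$.

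Let $f(n,m)$ be the largest order of a rainbow clique guaranteed by $\delta^c(G)\ge n-m$.

**Corollary 3.** Uniformly for $n\ge 2$ and $1\le m\le n$,
$$f(n,m)=\Theta\big(\min\{n/m,\ (n\log n)^{1/3}\}\big).$$
Moreover, $f(n,m)=\lceil n/m\rceil$ whenever $m\ge Cn^{2/3}(\log n)^{-1/3}$, for an absolute constant $C$.

*Proof of Theorem 1 and Corollary 3 from Theorem 2.* Take $\zeta=1$, $C_1=8C^3$, $r=s-1$ and $m=\lfloor n/r\rfloor$. If $n\ge C_1s^3/\log s$, then $n\log n\ge C_1s^3$, so $m\ge n/(2s)\ge Cn^{2/3}(\log n)^{-1/3}$. The hypothesis of $(\ast)$ gives $\delta^c(G)\ge n-m$. Since $t\le0$, Theorem 2 gives $t=0$ and a partition into $r$ independent sets of size $m$. Each vertex sees $n-m$ colors, so $G$ is complete $r$-partite and properly colored. For $s\le n\le\varepsilon_1s^3/\log s$, Babai's coloring of $K_n$ violates $(\ast)$.

In Corollary 3 the upper bounds come from Babai's coloring and from a rainbow complete $\lceil n/m\rceil$-partite graph with parts of size at most $m$. The lower bounds follow from Theorem 2 with $r=\lceil n/m\rceil-1$ and from the monotonicity of $f$ in $m$. ∎

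### Method

Section 2 constructs a random set of about $Kn/m$ vertices, for a large constant $K$, which avoids prescribed color coincidences but locally resembles an independent sample. Sections 3 and 4 find a rainbow clique with more than $n/m$ vertices in such a sample, unless $G$ is very close to a Turán graph. Section 5 treats that remaining case.

Several ingredients have precedents.

- Passing to a digraph is standard here [4, 11]. Lemma 5 is a weak form of the multigraph Turán theorem of [3], and the exchanges in Lemma 6 are inspired by [4, Section 7].
- Sparsifying to a hypergraph of large girth follows [1].
- Martingale reweighting goes back to Johansson (see [8]). Sequential versions are due to Martinsson and Steiner; see [5, 6] for hypergraphs.
- The decomposition in Section 4 is in the spirit of Reed [12].

## 2. A sampling lemma

We use two standard tools.

**Local lemma.** Suppose that each bad event depends on at most $12$ of a finite set of independent variables. Suppose that, for each variable, the bad events involving it have total probability at most $\tau\le1/48$. Then with positive probability no bad event occurs. Conditioning on this multiplies the probability of any event depending on $h$ variables by at most $(1-2\tau)^{-h}$. (Use the weights $2\Pr(A)$ in [9, Theorems 1.1 and 2.1].)

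**Freedman's inequality** [7]. If a martingale has increments of absolute value at most $b$, and its conditional variances always sum to at most $W$, then it ever falls $\lambda$ below its initial value with probability at most $\exp(-\lambda^2/(2W+2b\lambda))$.

**Lemma 4.** For every $M\ge1$ there is $\varepsilon_0>0$ such that the following holds when $m\ge1/\varepsilon_0$, $|V|=n$ and $n^2\le\varepsilon_0m^3\log m$.

Let $\mathcal C$ be a family of 3- and 4-subsets of $V$ such that each pair lies in at most $M$ members of size 3, and each triple lies in at most $M$ members of size 4. Let $\xi_1,\dots,\xi_T$ be independent random subsets of $V$, each of size 1 or 2, such that for all distinct $u,v$,
$$\sum_i\Pr(v\in\xi_i)\le \frac Mm,\qquad \sum_i\Pr(\xi_i=\{u,v\})\le \frac M{m^2}.\tag{1}$$
Then there are random sets $X_1,\dots,X_T$ such that:

**(a)** they are pairwise disjoint, and their union contains no member of $\mathcal C$;

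**(b)** for every $I\subseteq[T]$ with $|I|\le M$ and every function $\psi\ge0$,
$$\mathbb E\,\psi(X_i:i\in I)\le(1+1/M)\,\mathbb E\,\psi(\xi_i:i\in I).$$

*Proof.* Asymptotic notation refers to $m\to\infty$ with $M$ fixed. By (1), $T\le Mn/m$. Put $D=\lfloor m^{1/100}\rfloor$ and $N=TD\le m$.

**Step 1: sparsification.** For each $i\in[T]$ take a *group* $\Pi_i$ of $D$ *nodes*. Give each node of $\Pi_i$ an independent copy of $\xi_i$ as its *value*. Four nodes form an *edge* if their values are disjoint and some member of $\mathcal C$ has one vertex in each value.

Below we list the bad events and bound the total probability of those involving a fixed node, the *root*. To do so, order the nodes of the event, starting with the root, and expose their values in turn. Given at most three earlier values, only $O(1)$ further vertices complete a member of $\mathcal C$. So a node whose value must contain such a vertex contributes, after summing over its choices, a factor at most $q=O(D/m)$. Any other node contributes a factor at most $N$, or at most $D$ if it must lie in the group of an earlier node.

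1. Two values intersect. The total is $O(D/m)$.
2. The values of two or three nodes minimally cover a member of $\mathcal C$. With two nodes, the second supplies either one missing vertex or one of $O(n)$ possible pairs. This gives $O(q+nD/m^2)$. With three nodes, some non-root node supplies exactly one vertex not covered by the others. This gives $O(Nq)$.
3. An edge has two nodes $y,y'$ in one group. The total is $O(DNq)$.
4. Two edges share at least two nodes. The total is $O(N^3q^2)$.
5. Two edges share exactly one node, and have further nodes $y,y'$, one from each, in one group. The total is $O(DN^3q^2)$.
6. For $j\in\{3,4\}$, some $j$ edges form a loose cycle (on $3j$ nodes). The total is $O(N^{2j-1}q^j)$.

In items 3–6, each edge has a node that lies in no other edge of the configuration and is not the root, $y$ or $y'$. We expose these nodes last. The only exception is two edges sharing three nodes, none of them the root. There we expose the root, then the common nodes, then the remaining node, and obtain $O(N^2q^2)$.

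We have $N^2q=O(\varepsilon_0D^3\log D)$ and $Nq\le D^2m^{-1/2+o(1)}$. The sum of all the bounds is therefore at most $D^{12}m^{-1/2+o(1)}\le\tau:=m^{-1/3}$. Condition on no bad event occurring.

Edges through a node are now otherwise disjoint. So a given node has degree at least $d=\lfloor D^3\log D/100\rfloor$ with probability at most
$$(1-2\tau)^{-3d-1}(N^2q)^d/d!\le2^{-d},$$
provided $\varepsilon_0$ is small. Condition also on all degrees being less than $d$. The two conditionings together multiply the probability of any event on at most $M$ nodes by at most $1+o(1)$.

Call two nodes *neighbors* if they lie in a common edge. The hypergraph has the following properties.

- Neighbors lie in different groups and in exactly one common edge.
- Each node has at most one neighbor in each group.
- Any two nodes have at most two common neighbors, because there are no cycles of length 2, 3 or 4.

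Fix such a hypergraph. We will construct a random set $X$ of nodes, one from each group and containing no edge, such that
$$\Pr(U\subseteq X)\le(1+o(1))D^{-|U|}\quad\text{whenever }|U|\le M.\tag{2}$$
This suffices. Let $X_i$ be the value of the node chosen from $\Pi_i$. Then (a) holds because events 1 and 2 were excluded, and (b) follows by summing (2) over the $D^{|I|}$ choices of nodes.

**Step 2: the process.** Initially each node $v$ has *weight* $w(v)=1$ and *load* $Z(v)=0$. At step $i$, set $p(x)=w(x)/w(\Pi_i)$ for $x\in\Pi_i$, choose $x_i\in\Pi_i$ according to $p$, and add it to $X$.

Say that $x\in\Pi_i$ *threatens* a node $v$ of a later group if $\{x_a,x_b,x,v\}$ is an edge for some $a<b<i$. At most one $x\in\Pi_i$ threatens $v$. If there is one, update
$$w(v)\leftarrow w(v)\frac{\mathbf 1[x_i\ne x]}{1-p(x)},\qquad Z(v)\leftarrow Z(v)+p(x).$$

Put $D_0=D-D^{9/10}$. The process *fails* and halts if, after some step, a load exceeds $\frac1{20}\log D$ or a group has weight below $D_0$. Set $p(x)=0$ for nodes in groups that are never processed. Inductively, at the start of every executed step,
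$$w(v)\le e^{2Z(v)}\le D^{1/10},\qquad\text{so that}\qquad p(x)\le p_0:=2D^{-9/10}.$$
The set $X$ contains no edge, since choosing the first three nodes of an edge gives the fourth weight zero.

*Claim.* If $U,U'$ are disjoint sets of nodes and $h=|U|+|U'|\le\log^3D$, then
$$\mathbb E\Big[\mathbf 1[U\subseteq X]\prod_{u\in U'}p(u)\Big]\le(1+o(1))D^{-h}.\tag{3}$$

To prove this, give each $u\in U\cup U'$ a factor. The factor is $w(u)$ until the group of $u$ is processed. Afterwards it is $D_0\mathbf 1[u\in X]$ if $u\in U$, and $D_0p(u)$ if $u\in U'$. The product of the factors starts at $1$.

Call a step *special* if its group contains a node of $U\cup U'$ or a common neighbor of two such nodes. There are at most $h^2$ special steps. At any other step, the threatened nodes of $U\cup U'$ are threatened by distinct nodes $y_j$. The conditional expectation of the product is then multiplied by
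$$\frac{1-\sum_jp(y_j)}{\prod_j(1-p(y_j))}\le1.$$
At a special step, the factors from later groups grow by at most $(1-p_0)^{-h}$ in total. The product of the factors from the current group does not grow in expectation, since $D_0p(u)\le w(u)$ and only one node is chosen. So the left side of (3) is at most $(1-p_0)^{-h^3}D_0^{-h}$, which proves the claim.

**Step 3: failure is unlikely.** We have $Z(v)=\sum_eY_e$. Here $e=\{a,b,x,v\}$ runs over the edges with last node $v$, listed in group order, and $Y_e=\mathbf 1[a,b\in X]\,p(x)\le p_0$.

Let $\ell=\lceil\log^2D\rceil$, and let $\Sigma$ be the sum of $Y_{e_1}\cdots Y_{e_\ell}$ over ordered $\ell$-tuples of distinct such edges. These edges meet only in $v$, so (3) gives $\mathbb E\Sigma\le2(\frac1{100}\log D)^\ell$. If $Z(v)>\frac1{20}\log D$, then
$$\Sigma\ge(Z(v)-\ell p_0)^\ell\ge(\tfrac1{40}\log D)^\ell.$$
This has probability at most $2(2/5)^\ell=o(1/m)$.

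Next, each $w(\Pi_j)$ is a martingale. Its increment at step $i<j$ is $\mathbb EY-Y$, with the expectation conditional on the past. Here $Y=w(v)/(1-p(x_i))$ if $x_i$ threatens a (necessarily unique) node $v\in\Pi_j$, and $Y=0$ otherwise. Thus $0\le Y\le2D^{1/10}$, and the conditional variances sum to at most
$$4D^{1/5}\sum_{v\in\Pi_j}Z(v)\le D^{6/5}\log D.$$
By Freedman's inequality, $w(\Pi_j)$ falls below $D_0$ with probability at most $e^{-\sqrt D}=o(1/m)$.

So the process fails with probability $o(1)$. Conditioning on success and using (3) with $U'=\emptyset$ gives (2). ∎

## 3. Admissible sets in digraphs

Digraphs have no loops or repeated arcs. Two vertices are *adjacent* if an arc joins them in either direction. They form a *digon* if both arcs are present, and an arc outside a digon is *single*.

A vertex set of a digraph $F$ is *admissible* if it induces no digon and has maximum induced out-degree at most $1$. Let $a(F)$ be the largest size of an admissible set. Let $\operatorname{tri}(F)$ count the ordered triples of distinct vertices that pairwise form digons.

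Write $e(S)$ for the number of arcs inside $S$, and $d(v,S)$ for the number of arcs between $v$ and $S$. Call $S$ *extreme* if it maximizes $\phi(S)=2|S|-e(S)$ over all vertex sets. Adding or deleting a vertex shows that an extreme set satisfies
$$d(v,S)\ge2\ \ (v\notin S),\qquad d(u,S)\le2\ \ (u\in S).\tag{4}$$
In a smallest extreme set, $d(u,S)\le1$ for all $u\in S$. So admissible extreme sets exist.

**Lemma 5.** If $F$ has $N$ vertices and $K>0$, then $a(F)\ge2N/K-(e(F)+2N)/K^2$.

*Proof.* Assume $N\ge1$ and put $a=a(F)$. By (4), every induced subdigraph on $j\ge1$ vertices has a vertex of total degree at least $2j/a-2$. Deleting such vertices one at a time gives $e(F)+2N\ge N^2/a\ge2NK-K^2a$. ∎

**Lemma 6.** For every $\gamma>0$ there is $\varepsilon>0$ with the following property. If $F$ has $N$ vertices and maximum out-degree at most $K$, where $K\ge1/\varepsilon$, and if $a(F)\le(1+\varepsilon)N/K$, then $\operatorname{tri}(F)\ge(1-\gamma)NK^2$.

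*Proof.* Here $o(\cdot)$ refers to $\varepsilon\to0$, uniformly in $N$, $K$ and $F$.

*Bounding in-degrees.* Repeatedly delete vertices of total degree greater than $2(1+\sqrt\varepsilon)K$. Suppose that $b$ vertices are deleted, leaving $F_1$. By Lemma 5,
$$(1-3\varepsilon)NK-2bK\le e(F_1)\le NK-2b(1+\sqrt\varepsilon)K.$$
Hence $b=o(N)$ and $e(F_1)=(1-o(1))NK$. All but $o(N)$ vertices of $F_1$ therefore have out-degree $(1-o(1))K$, and so have in-degree at most $(1+o(1))K$. Delete the others.

We work in the remaining digraph. It has $(1-o(1))N$ vertices, and its in- and out-degrees are at most $\Delta=(1+o(1))K$.

*An optimal set.* Call an admissible extreme set *optimal* if it has as few two-vertex (weak) components as possible and, subject to this, is as large as possible. Fix an optimal $S$. Call $v\notin S$ *tight* if $d(v,S)=2$.

Regard each vertex of $S$ as having $\Delta$ in-slots and $\Delta$ out-slots. There are $2\Delta|S|\le(2+o(1))N$ slots in all, and $|S|=o(N)$. By (4), there are $(1-o(1))N$ tight vertices, and their arcs fill all but $o(N)$ slots.

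A tight vertex $v$ is not adjacent to any $u\in S$ with $d(u,S)=2$, and it forms no digon with any $u\in S$ with $d(u,S)=1$. In either case $S-u+v$ would have larger $\phi$. In particular, only $o(N/\Delta)$ vertices have degree 2 in $S$.

The components of $S$ are paths and cycles. So only $o(N/\Delta)$ vertices lie in components with at least three vertices. Call a tight vertex *clean* if it is adjacent to no such component. The arcs at clean vertices still fill all but $o(N)$ slots.

*Two-vertex components.* Every optimal set has the following property:
$$\text{if $x\to y$ is a component, $v$ is clean and $y\to v$, then $x\to v$.}\tag{5}$$
Indeed, the second arc between $v$ and $S$ joins $v$ to some $z\ne y$. If $z$ lies in another two-vertex component, consider $S-y-z+v$. If $z$ is isolated in $S$, or if the arc is $v\to x$, consider $S+v$. Each of these sets is admissible and extreme and has fewer two-vertex components. This proves (5).

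Fix a component $x\to y$. Let $Y$ be the set of clean out-neighbors of $y$, and $W$ the set of clean in-neighbors of $x$. They are disjoint by (5). Any two vertices of $Y$ are adjacent, since otherwise substituting them for $x,y$ would increase $\phi$.

We claim that $w\to v$ for all $w\in W$ and $v\in Y$. The set $S'=S-x+v$ is optimal and has the component $y\to v$. If $w\not\to v$, then (4) for $S'$ forces $v\to w$, and $w$ is clean for $S'$. Now (5) for $S'$ gives $y\to w$. Thus $w\in Y$, a contradiction.

If $Y\ne\emptyset$, some vertex of $Y$ consequently has in-degree at least $|W|+(|Y|-1)/2+2$. So in all cases $|W|+|Y|/2\le\Delta$, and hence $|W|+|Y|\le3\Delta/2$. Each two-vertex component thus leaves at least $\Delta/2$ slots unfilled by clean vertices. It follows that all but $o(N/\Delta)$ vertices of $S$ are isolated in $S$.

*Finding the triples.* Let $U$ be the set of tight vertices whose neighbors in $S$ are all isolated in $S$. Then $|U|=(1-o(1))N$. At most $(1+o(1))N$ arcs enter $S$, so at least $(1-o(1))N$ arcs go from $S$ to $U$. Each such arc $u\to v$ lies in a digon. Otherwise $S+v$ would be a larger admissible extreme set with the same two-vertex components.

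For $u\in S$, let $U_u$ be the set of its digon neighbors in $U$. These disjoint sets cover $(1-o(1))N$ vertices. Any two vertices of $U_u$ form a digon, since otherwise substituting them for $u$ would increase $\phi$. There are at most $(1+o(1))N/K$ sets $U_u$, so convexity gives $\operatorname{tri}(F)\ge(1-o(1))NK^2$. ∎

## 4. Approximate structure

From now on, $G$ has vertex set $V$ and $\delta^c(G)\ge n-m$, where $m\ge Cn^{2/3}(\log n)^{-1/3}$. This implies $m\ge Cn^{1/3}$ and $n^2\le3C^{-3}m^3\log m$.

The constant $C$ is chosen last, and $o(1)$ refers to $C\to\infty$. Thus Lemma 4 is available for any constant $M$, and $n/m^2=o(1)$. Let $\omega$ be the largest order of a rainbow clique in $G$.

For each vertex $u$, choose a set $N^*(u)$ of neighbors containing exactly one *representative* of each color at $u$. Then $|V\setminus N^*(u)|\le m$. Define a digraph $B$ by putting $u\to v$ when $v\ne u$ and $v\notin N^*(u)$. It has the following properties.

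- Its out-degrees are at most $m-1$.
- The pairs that are not digons form a subgraph $G_0\subseteq G$. Each color appears at most $n$ times in $G_0$, since every edge of $G_0$ joins a vertex to one of its representatives.
- The pairs carrying no arc form a properly colored subgraph $H\subseteq G_0$.

Let $\mathcal C_0$ be the family of 4-sets formed by two disjoint edges of $H$ with the same color. Each triple lies in at most three members of $\mathcal C_0$. For the rest of this section, adjacency refers to $B$.

### 4.1. Cores and blocks

Fix a small $\theta>0$, then a large integer $L$, then a small $\eta\in(0,\theta/2]$, so that
$$\kappa:=\theta+L(1-\theta/2)^{L-2}+L^4\eta$$
is a sufficiently small absolute constant.

A *core* is a nonempty set $Q$ of at most $m$ vertices, each having in-degree at most $(1+\eta)m$ in $B$ and at least $(1-\eta)m$ digon neighbors in $Q$. Take a maximal family of disjoint cores $Q_1,\dots,Q_k$.

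The *block* $P_i\supseteq Q_i$ consists of all vertices with at least $(1-\theta)m$ digon neighbors in $Q_i$. The blocks are disjoint. Put $R=V\setminus\bigcup_iP_i$.

A *cross arc* joins two different sets among $P_1,\dots,P_k,R$. An *inner pair* is a pair inside a block that is not a digon. We use the following normalized quantities.

- $|R|=\rho m$.
- There are $g_im^2$ inner pairs in $P_i$, and $g=\sum_i g_i$.
- There are $A_im^2$ arcs leaving $P_i$ and $A_Rm^2$ arcs leaving $R$. Put $A_P=\sum_iA_i$ and $A=A_P+A_R$.
- $\Gamma=A+g$ and $\Lambda=\rho+\Gamma$.

A core vertex has at most $\eta m$ out-neighbors and at most $2\eta m$ in-neighbors outside its core. Hence $|P_i\setminus Q_i|\le2\eta m$. It follows that $g_i\le3\eta$ and that each vertex lies in at most $2\theta m$ inner pairs.

Put $p=|P_i|$. Counting arcs with tail in $P_i$ gives $p(m-1)\ge p(p-1)-2g_im^2+A_im^2$. Since $m(p-m)\le p(p-m)$, we obtain
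$$|P_i|/m\le1+2g_i-A_i,\qquad n/m\le k+\rho+2g-A_P.\tag{6}$$

**Lemma 7.** Put $\gamma=\eta^3/100$. If $A\le\gamma\rho$, then $\operatorname{tri}(B[R])\le(1-\gamma)|R|m^2$.

*Proof.* Suppose not. Then more than $(1-\gamma)|R|m$ arcs of $B[R]$ lie in digons. So at most $2\gamma|R|m$ single arcs of $B$ end in $R$, and at most $2\gamma|R|/\eta$ vertices of $R$ have in-degree above $(1+\eta)m$.

Delete these vertices. Each lies in at most $3m^2$ of the counted triples, so more than $(1-\eta^2/4)|R|m^2$ triples remain. Some remaining vertex therefore has a set $U$ of remaining digon neighbors which spans more than $(1-\eta^2/4)m^2$ ordered digons. Note that $|U|\le m$.

At most $\eta m/2$ vertices of $U$ have fewer than $(1-\eta/2)m$ digon neighbors in $U$. Removing them leaves a core inside $R$, contradicting maximality. ∎

The rest of this section proves the following.

**Proposition 8.** For every $\beta>0$ there is $\varepsilon_*>0$ such that, for large $C$, if $\Lambda\ge\beta$ then $\omega\ge n/m+\varepsilon_*$.

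### 4.2. Samples

To *sample* means to apply Lemma 4 to specified independent variables, with $\mathcal C=\mathcal C_0$ and a sufficiently large constant $M$. Write $X=\bigcup_iX_i$. By (b), we may bound expected counts of configurations on boundedly many variables as if the variables were independent, at the cost of a factor $1+1/M$. In particular, any $j\le4$ given vertices lie in $X$ with probability $O_M(m^{-j})$.

Call a single arc $u\to v$ of $B[X]$ *spoiled* if $X$ contains either the representative of $c(uv)$ at $u$, or an edge of $G_0$ of that color disjoint from $uv$. The digraph $B$ has at most $\Lambda m^2$ single arcs. So the number $s_X$ of spoiled arcs satisfies
$$\mathbb Es_X=O_M\big(\Lambda m^2(m^{-3}+nm^{-4})\big)=o(\Lambda).\tag{7}$$

An admissible subset of $X$ with no spoiled arc is a rainbow clique. Indeed, it is a clique of $G_0$. If $c(uv)=c(uw)$ in it, then at most one of $v,w$ is in $N^*(u)$ and at most one is outside, which gives a spoiled arc. Two disjoint edges of equal color cannot both lie in $H$, so they also give a spoiled arc. Hence
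$$\omega\ge a(B[X])-s_X.\tag{8}$$

We distinguish two cases, using a constant $\nu=\nu(\beta)\le\gamma$ that is chosen in the first case.

### 4.3. The case $\Gamma\le\nu\rho$

Here $\rho\ge\Lambda/2\ge\beta/2$. Let $\varepsilon\le\gamma/4$ be given by Lemma 6 for $\gamma/4$. Choose $K$ large in terms of $\beta$ and $\varepsilon$, and then choose $\nu$ small in terms of $K$.

Sample one uniform vertex from each core and $\lfloor K\rho\rfloor$ uniform vertices from $R$. Let $F=B[X\cap R]$. We consider three events.

First, Lemma 7 gives $\mathbb E\operatorname{tri}(F)\le(1-3\gamma/4)K^3\rho$. So with probability at least $\gamma/4$,
$$\operatorname{tri}(F)\le(1-\gamma/2)K^3\rho.$$

Second, put $K'=(1+\varepsilon/4)K$ and $\ell=\lfloor\varepsilon K/8\rfloor$. For each variable from $R$, the expected number of ordered $\ell$-tuples of distinct out-neighbors of its value in $F$ is at most $2K^\ell$. Its out-degree thus exceeds $K'$ with probability at most $2(1+\varepsilon/8)^{-\ell}$. For large $K$, with probability at least $1-\gamma/20$, deleting all such vertices leaves a digraph $F'$ with at least $(1-\varepsilon/4)K\rho$ vertices.

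Third, the expected number of cross arcs in $X$ is $O(K^2A)=O(K^2\nu\rho)$. By (7), with probability at least $1-\gamma/20$ there are at most $\varepsilon\rho/16$ cross or spoiled arcs in $X$.

Fix an outcome in which all three events occur. Then $\operatorname{tri}(F')<(1-\gamma/4)|V(F')|K'^2$, so Lemma 6 gives
$$a(F')>(1+\varepsilon)|V(F')|/K'\ge(1+\varepsilon/4)\rho.$$
Take a largest admissible set of $F'$, add the $k$ sampled core vertices, and delete one end of each cross or spoiled arc. The result is a rainbow clique. By (6),
$$\omega\ge k+\rho+\frac{3\varepsilon\rho}{16}\ge\frac nm+\Big(\frac{3\varepsilon}{16}-2\nu\Big)\rho\ge\frac nm+\frac{\varepsilon\beta}{16}.$$

### 4.4. The case $\Gamma>\nu\rho$

Here $\Gamma\ge\nu\Lambda/2\ge\nu\beta/2$. Choose a new constant $K$, large in terms of $\nu$ and $\beta$. Sample, with $M\ge K$:

- $L$ uniform vertices from each core $Q_i$, forming a set $Y_i$;
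- $\lfloor K\rho\rfloor$ uniform vertices from $R$, called *vertex items*;
- $\lfloor2Kg\rfloor$ uniform inner pairs, called *pair items*.

In the independent model, the expected number of items containing a given vertex is at most $K/m$. For a vertex of a block it is at most $4\theta K/m$. Each inner pair is expected to be chosen at most $2K/m^2$ times. So (1) holds for large $M$.

**An auxiliary digraph.** Call $x\in R$ *heavy for $i$* if it has at least $2m/3$ out-neighbors in $Q_i$. This happens for at most one $i$. For each item $I$, define $W_i(I)\subseteq Q_i$ as follows.

- If $I=\{x\}$ and $x$ is heavy for $i$, take the digon neighbors of $x$ in $Q_i$.
- If $I=\{x\}$ and $x$ is not heavy for $i$, take the out-neighbors of $x$ in $Q_i$.
- If $I$ is a pair outside $P_i$, take the vertices of $Q_i$ adjacent to a vertex of $I$.
- If $I$ is a pair inside $P_i$, take the empty set.

An item $I$ is *lost* if $|W_i(I)\cap Y_i|\ge L-1$ for some $i$. An index $i$ is *lost* if at least two vertices of $Y_i$ have neighbors in $\bigcup_{j\ne i}Y_j$. An item *touches* $i$ if it lies in $P_i$ or contains a neighbor of a vertex of $Y_i$.

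Let $F$ be the following digraph on the items that are not lost. Keep all arcs of $B$ between vertex items. In addition, join two items by a digon if

1. they touch a common index; or
2. $B$ has an arc between them and one of them is a pair item; or
3. they are vertex items joined by an arc of $B$ with a heavy tail.

We claim that
$$a(B[X])\ge k-\#\{\text{lost indices}\}+a(F).\tag{9}$$
Let $S$ be admissible in $F$. Each index is touched by at most one item of $S$. Consider an index $i$ that is not lost and whose block contains no pair item of $S$. Choose $y_i\in Y_i$ with no neighbor in any other $Y_j$, and with $y_i\notin W_i(I)$ if some $I\in S$ touches $i$. This is possible because at least two vertices of $Y_i$ lie outside $W_i(I)$.

Take the union of the items in $S$ and the chosen vertices $y_i$. In this set, a pair item spans at most one arc and is adjacent to nothing else. Each $y_i$ has at most one neighbor. If a vertex item $x$ sends an arc to $y_i$, then this arc is single and $x$ is heavy for $i$, so by rule 3 it is the only arc leaving $x$. The union is therefore admissible. Each pair item supplies two vertices and displaces at most one $y_i$, which proves (9).

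**Estimates.** The implied constants below are absolute; they do not depend on $\theta,L,\eta$ or $K$. Let $b_im^2$ be the number of cross arcs meeting $Q_i$, so that $\sum_ib_i\le2A$. We compute in the independent model, as in Section 4.2.

*Lost indices.* Fix two of the variables defining $Y_i$. The expected number of variables from other cores whose value is adjacent to the first is $O(Lb_i)$. Given one such value, the second variable is adjacent to it with probability $O(\eta)$. The expected number of further variables from other cores adjacent to the second is $O(L\eta)$. So the expected number of lost indices is $O(L^4\eta A)$.

*Lost items.* For $x\in R$ we have $|W_i(\{x\})|\le(1-\theta)m\le(1-\theta/2)|Q_i|$. The probability that $\{x\}$ is lost because of $i$ is therefore at most
$$L(1-\theta/2)^{L-2}\,|W_i(\{x\})|/|Q_i|.$$
For a pair item $I$, Markov's inequality bounds the corresponding probability by $2|W_i(I)|/m$. Every vertex of $W_i(I)$ is joined to $I$ by a cross arc. Summing, and using the bound $4\theta K/m$ for block vertices, shows that the expected number of lost items is $O(\kappa KA)$.

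*Rule 1.* Let $\operatorname{cr}(y)$ count the cross arcs at $y$. Given $Y_i$, the expected number of items touching $i$ is at most
$$\mu_i=2Kg_i+\frac Km\sum_{y\in Y_i}\operatorname{cr}(y).$$
We always have $\mu_i=O(KL\eta)$, and $\mathbb E\mu_i=O(KL(b_i+g_i))$. So rule 1 adds $O(\sum_i\mathbb E\mu_i^2)=O(L^2\eta K^2\Gamma)$ arcs in expectation.

*Rule 2.* Two pair items in the same block are already covered by rule 1. Every other use of rule 2 involves a cross arc with an end in a pair item. This adds $O(\theta K^2A)$ arcs in expectation.

*The remaining arcs.* Count each arc of $B[R]$ once, or twice if its tail is heavy. Suppose that $x\in R$ has $j$ out-neighbors outside $R$. If $x$ is not heavy, it contributes at most $m-j$. If $x$ is heavy, it contributes at most $2(m-j)\le m-j/2$. The total is at most $(\rho-A_R/2)m^2$.

Combining these estimates gives
$$\mathbb E|V(F)|\ge K(\rho+2g)-O(\kappa K\Gamma)-2,$$
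$$\mathbb E\,e(F)\le(1+1/K)K^2(\rho-A_R/2)+O(\kappa K^2\Gamma).$$
Also $|V(F)|\le2K\Lambda$. By Lemma 5 and (7)–(9),
$$\omega\ge k+\rho+4g+\frac{A_R}2-O(\kappa\Gamma)-O\Big(\frac{\Lambda+1}K\Big)-o(\Lambda).$$
By (6), the first four terms sum to at least $n/m+\Gamma/2$. Our choices of $\kappa$, $K$ and $C$ make the error terms at most $\Gamma/4$ in total. Hence $\omega\ge n/m+\nu\beta/8$. This proves Proposition 8. ∎

## 5. Proof of Theorem 2

We may assume $\zeta\le1$. Put $\sigma=\zeta/100$ and $\beta=\sigma^3$. Take $\varepsilon_*$ from Proposition 8, and take $C$ large, with $1/C<\min\{\varepsilon_*,\beta\}$.

There is nothing to prove if $t>m/C$. So suppose $t\le m/C$, allowing $t$ to be negative. Then $n/m\ge r-1/C$. Since $\omega\le r$, Proposition 8 gives
$$\Lambda=\rho+A+g<\beta.$$

**Lemma 9.** Let $Z$ be a clique of $G$ with $|Z|\le2$, and let $I\subseteq[k]$. For $i\in I$, let $U_i\subseteq P_i$ satisfy $|U_i|\ge\sigma m$ and $U_i\subseteq N^*(z)$ for all $z\in Z$. If $Z=\{z,z'\}$, suppose also that $c(zu)\ne c(z'u)$ for all $u\in\bigcup_iU_i$. Then $\omega\ge|Z|+|I|$.

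*Proof.* Add to $\mathcal C_0$ all triples $\{u,v,w\}\subseteq\bigcup_iU_i$ such that $vw\in H$ and $c(zu)=c(vw)$ for some $z\in Z$. Each pair lies in at most six such triples. Apply Lemma 4 to this family, with one uniform vertex from each $U_i$, and let $X$ be the resulting set.

The expected number of arcs in $X$ is at most $2A/\sigma^2<1/2$. If there are none, then $X$ is a rainbow clique of $H$. The only possible color coincidences in $Z\cup X$ then have the forms
$$c(zu)=c(uv),\quad c(zu)=c(z'v),\quad c(zz')=c(uv),\quad c(zz')=c(zu),$$
where $z,z'\in Z$ are distinct, $u,v\in X$ and $uv\in H$. In each of the first three, $u$ and the chosen vertices of $Z$ determine $v$, so only $O(n)$ pairs are concerned. The last concerns at most two vertices. So a coincidence occurs with probability $O_\sigma(n/m^2+1/m)=o(1)$. ∎

**The partition.** Lemma 9 with $Z=\emptyset$ gives $k\le r$. By (6), $r-\beta\le n/m\le k+2\beta$, so $k=r$. Now (6) bounds each block from above, and subtracting the other blocks and $R$ from $V$ bounds it from below. This gives
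$$\big||P_i|-m\big|\le3\beta m\le\sigma m.$$

By Lemma 9 with $Z=\{x\}$, each vertex $x$ has an index $i$ with $|P_i\cap N^*(x)|<\sigma m$. Choose such an index and put $x$ in $V_i$. Since $|V\setminus N^*(x)|\le m$,
$$x\in V_i\quad\Longrightarrow\quad N^*(x)\text{ misses at most $2\sigma m$ vertices outside }P_i.\tag{10}$$
In particular, each vertex of $P_j\setminus V_j$ lies in at least $m/2$ inner pairs. Therefore
$$\sum_j|P_j\setminus V_j|\le4\beta m.\tag{11}$$

**Edges inside the parts.** Let $J$ be the graph of all edges of $G$ lying inside the sets $V_i$. Fix a spanning tree in each component of $J$, and let $b$ be the number of edges of the resulting forest. Deleting all but one vertex of each component removes $b$ vertices and makes every $V_i$ independent. It remains to bound $b$ and the sizes $|V_i|$.

Let $xy$ be a forest edge inside $V_i$. Call $u\in N^*(x)\cap N^*(y)$ a *witness* for $xy$ if $c(ux)=c(uy)$. By Lemma 9 with $Z=\{x,y\}$, there is $j\ne i$ such that fewer than $\sigma m$ vertices of $P_j\cap N^*(x)\cap N^*(y)$ are not witnesses. By (10), $P_j$ then contains at least $(1-6\sigma)m$ witnesses. Assign $xy$ to one such $j$. Let $f_j$ be the number of forest edges assigned to $j$, so that $b=\sum_jf_j$.

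For $u\in P_j$, let $h(u)$ count the edges assigned to $j$ for which $u$ is a witness. These edges form a forest outside $V_j$. Each of its components is joined to $u$ in a single color, and so contains at most one vertex of $N^*(u)$. Hence
$$u\text{ has at least $h(u)$ out-neighbors in $B$ outside }V_j.\tag{12}$$
Each of these arcs is a cross arc or ends in $P_j\setminus V_j$. By (11),
$$(1-6\sigma)mb\le\sum_j\sum_{u\in P_j}h(u)\le Am^2+(1+\sigma)m\cdot4\beta m\le6\beta m^2.$$
Thus $b\le7\beta m$, and $J$ has at most $14\beta m$ non-isolated vertices.

Call $u\in P_j$ *typical* if it lies in $V_j$ and is isolated in $J$. All but at most $18\beta m\le\sigma m$ vertices of $P_j$ are typical. For typical $u$, the set $N^*(u)$ is disjoint from $V_j$, so (12) gives
$$|V_j|+h(u)\le m.$$
In particular $|V_j|\le m$ for every $j$, and so $t=\sum_j(m-|V_j|)\ge0$.

Finally, $P_j$ has at most $|V_j|\le m$ typical vertices, and each edge assigned to $j$ has at least $(1-7\sigma)m$ typical witnesses in $P_j$. Therefore
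$$(1-7\sigma)mf_j\le m\,(m-|V_j|).$$
Summing over $j$ gives $b\le t/(1-7\sigma)\le(1+\zeta)t$. ∎

## References

1. N. Alon, H. Lefmann and V. Rödl, On an anti-Ramsey type result, in *Sets, Graphs and Numbers*, Colloq. Math. Soc. János Bolyai 60 (1992), 9–22.
2. L. Babai, An anti-Ramsey theorem, *Graphs Combin.* 1 (1985), 23–28.
3. A. Czygrinow, L. DeBiasio, T. Molla and A. Treglown, Tiling directed graphs with tournaments, *Forum Math. Sigma* 6 (2018).
4. A. Czygrinow, T. Molla and B. Nagle, Rainbow cliques in edge-colored graphs, arXiv:2407.08098.
5. A. Dhawan, Fractional coloring via entropy, arXiv:2603.17730.
6. A. Dhawan, L. Li, A. Methuku, M.-Q. Vo and K. Yuan, Random independent sets in uncrowded hypergraphs, arXiv:2610.08707.
7. D. A. Freedman, On tail probabilities for martingales, *Ann. Probab.* 3 (1975), 100–118.
8. A. Frieze and D. Mubayi, Coloring simple hypergraphs, *J. Combin. Theory Ser. B* 103 (2013), 767–794.
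9. B. Haeupler, B. Saha and A. Srinivasan, New constructive aspects of the Lovász local lemma, *J. ACM* 58 (2011); arXiv:1001.1231.
10. H. Li, Rainbow $C_3$'s and $C_4$'s in edge-colored graphs, *Discrete Math.* 313 (2013), 1893–1896.
11. B. Li, B. Ning, C. Xu and S. Zhang, Rainbow triangles in edge-colored graphs, *European J. Combin.* 36 (2014), 453–459.
12. B. Reed, $\omega$, $\Delta$, and $\chi$, *J. Graph Theory* 27 (1998), 177–212.
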